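\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\g{{\mathfrak g}}
\newcommand\n{{\mathfrak n}}
\newcommand\calA{{\mathcal A}}
\newcommand\calK{{\mathcal K}}
\newcommand\lev{\operatorname{lev}}
\newcommand\conv{\operatorname{conv}}
\newcommand\ee{{\mathbf e}}

\begin{document}
\title[Saturation up to the null root]
{Saturation up to the null root for affine Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that tensor products of integrable highest weight modules of positive
level over any untwisted affine Lie algebra satisfy saturation with factor one,
up to a multiple of the null root which depends only on the algebra. We also
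show that finitely many families of components, together with the Virasoro
action, generate all the others.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a split reductive group. The geometric Casselman--Shalika formula,
proved by Ng\^o and Polo \cite{NP} and by Frenkel, Gaitsgory and Vilonen
\cite{FGV}, computes the Fourier coefficients of the spherical perverse sheaves
on the affine Grassmannian of $G$. If the Whittaker character is conjugated by
a dominant cocharacter, these coefficients become tensor product multiplicities
for the dual group; see \cite{FGV}, and \cite[Lemme 8.4]{NP} for the
quasi-minuscule case. To know which coefficients vanish, one must therefore know
which triples $(\lambda,\mu,\nu)$ satisfy $V(\nu)\subset V(\lambda)\otimes V(\mu)$.

These triples form a semigroup, and the cone which it spans is defined by
inequalities coming from Schubert calculus. The saturation problem is to compare
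the semigroup with the set of lattice points of the cone. The two are equal in
type $A$, by Knutson and Tao \cite{KT}, and in type $D$, by the recent preprint
\cite{OA}. In every finite type, Kapovich and Millson \cite{KM} showed that a
fixed multiple of each lattice point of the cone belongs to the semigroup.

The same problem can be posed for the integrable highest weight modules
$L(\lambda)$ of an untwisted affine Lie algebra $\g$. The cone then has
infinitely many faces. Brown and Kumar \cite{BK} treated
$\widehat{\mathfrak{sl}}_2$ and conjectured a description of the cone in
general. Ressayre \cite{R} proved their conjecture for all untwisted affine
algebras and obtained saturation factors. Outside type $A$, his statements
require the three weights to be dilated, even when one is allowed to subtract a
multiple of the null root $\delta$. They thus concern
$L(N\lambda)\otimes L(N\mu)$ rather than $L(\lambda)\otimes L(\mu)$. For the
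latter, Kac and Wakimoto \cite{KW} had shown that $L(\nu-d\delta)$ occurs for
some $d$ as soon as the obvious congruence holds. Their argument is asymptotic
and does not locate the first such $d$.

The purpose of this paper is to remove the dilation. We prove that there is a
constant $C$, depending only on $\g$, with the following property. If $\lambda$
and $\mu$ have positive levels, if $\lambda+\mu-\nu$ lies in the root lattice,
and if
$$
L(N\nu)\subset L(N\lambda)\otimes L(N\mu)
$$
for some $N\geq1$, then
$$
L(\nu-j\delta)\subset L(\lambda)\otimes L(\mu)\qquad\text{for all }j\geq C.
$$
There is no restriction on the type, on the size of the levels, or on the
regularity of the weights. It follows that the inequalities of the cone give the
lowest conformal weights of all modules in all the diagonal cosets of $\g$, with
an error bounded independently of the levels.

Some shift is needed. One always has $C\geq2$, and we show that $C\geq r/2$ in
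type $C_r^{(1)}$ with $r$ even. Our result falls short of a complete solution of
the saturation problem in two respects. The proof gives no explicit upper bound
for $C$. It also does not decide which of the first $C$ terms of a
$\delta$-string occur. In particular it does not settle the conjecture of
Kapovich and Millson that saturation holds exactly in the finite types $E_6$,
$E_7$ and $E_8$.

The paper is arranged as follows. Section 2 recalls the known results that we
use, and Section 3 states the main results, Theorems 3.1 and 3.2.

Sections 4 and 5 deal with weights $\lambda$ and $\mu$ whose levels have bounded
ratio. Only finitely many inequalities matter there, as Ressayre observed, and
the classical arguments of Gordan and Dickson apply. The constants so obtained
depend on the ratio.

The main step is Section 6, where this dependence is removed. When the level of
$\mu$ is small compared with that of $\lambda$, the weight $\nu-\lambda$ of
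$L(\mu)$ may be very far from the dominant chamber. We bring it back by a
translation of the Weyl group. The translation is chosen to fix every simple
root whose wall is not far from that weight. We decompose the resulting
component into pieces from a finite list, and translate each piece back
separately. The conditions attached to the distant walls hold automatically for
the pieces, hence for their sum. The proofs are completed in Section 7.

\section{Notations}

We follow \cite{Kac}. Let $\bar\g$ be a simple complex Lie algebra, with set of
positive roots $\bar R_+$, highest root $\theta$, root lattice $\bar Q$ and Weyl
group $\bar W$. Let $E$ be the real span of the roots, with the invariant scalar
product such that $(\theta,\theta)=2$. We view the coroot lattice $\bar Q^\vee$
as a lattice in $E$.

Let $\g$ be the untwisted affine algebra attached to $\bar\g$. Its simple roots
are $\alpha_i$ for $i\in I=\{0,\dots,r\}$, with $\alpha_0=\delta-\theta$. Its
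root lattice is $Q=\bar Q\oplus\ZZ\delta$. The Chevalley generators $e_i$
generate the subalgebra $\n$. A real weight is written
$$
\eta=\lev(\eta)\Lambda_0+\bar\eta+m\delta,\qquad\bar\eta\in E,
$$
and its square for the invariant form, which may be negative, is
$$
|\eta|^2=|\bar\eta|^2+2m\lev(\eta).
$$
We put $\eta_i=\langle\eta,\alpha_i^\vee\rangle$. The level $\lev(\eta)$ is a
linear combination of the $\eta_i$ with positive integer coefficients.

The fundamental weights $\Lambda_i$ are normalised by $m=0$, and
$P_+=\sum_i\NN\Lambda_i$. There is a constant $c_0$ such that
$|\bar\lambda|\leq c_0\lev(\lambda)$ on the real cone spanned by $P_+$.

The Weyl group $W$ is generated by $\bar W$ and the translations $t_\xi$,
$\xi\in\bar Q^\vee$, given by
$$
t_\xi(\eta)=\eta+\lev(\eta)\xi
-\Bigl((\bar\eta,\xi)+\tfrac12\lev(\eta)|\xi|^2\Bigr)\delta .
$$
In particular $t_\xi$ fixes $\alpha_i$ when $(\bar\alpha_i,\xi)=0$.

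We use two standard properties of the integrable module $L(\mu)$
\cite[Lemma 3.8 and Proposition 11.4]{Kac}. First, each $w\in W$ lifts to a
linear automorphism $\dot w$ of $L(\mu)$ which sends $L(\mu)_\eta$ onto
$L(\mu)_{w\eta}$ and conjugates the action of $\g_\alpha$ into that of
$\g_{w\alpha}$. If $w$ fixes $\alpha_i$, then $\dot w$ preserves the kernel of
each power of $e_i$. Secondly, every weight $\eta$ of $L(\mu)$ satisfies
\begin{equation}\label{norm}
|\eta|^2\leq|\mu|^2,
\end{equation}
with equality only for $\eta\in W\mu$.

\section{The tensor semigroup}

Let $\calA$ be the set of triples $x=(\lambda,\mu,\nu)\in P_+^3$ such that
$$
\lev(\nu)=\lev(\lambda)+\lev(\mu),\qquad\bar\lambda+\bar\mu-\bar\nu\in\bar Q.
$$
We always write $k=\lev(\lambda)$ and $l=\lev(\mu)$, and we say that $x$ has
\emph{positive levels} if $k,l>0$. Put
$$
\Gamma=\{(x,d)\in\calA\times\ZZ\mid
L(\nu-d\delta)\subset L(\lambda)\otimes L(\mu)\}.
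$$
Adding multiples of $\delta$ to $\lambda$ and $\mu$ only twists the tensor
product by a character, so our normalisation loses nothing. The set $\Gamma$ is
stable under addition \cite{BK,R}, and $d\geq0$ on $\Gamma$. It contains the
\emph{trivial elements} $((\sigma,0,\sigma),0)$, for $\sigma\in P_+$. We denote
by $\ee$ the element $(0,1)$ of $\calA\times\ZZ$.

For $z=(x,d)\in\calA\times\ZZ$ we put
$$
\kappa(z)=\nu-d\delta-\lambda .
$$
This weight lies in $\mu+Q$. The element $z$ is determined by
$(\lambda,\mu,\kappa(z))$, and these coordinates are additive. Conversely,
$\lambda,\mu\in P_+$ and $\kappa\in\mu+Q$ define an element of $\calA\times\ZZ$
whenever $\lambda_i+\kappa_i\geq0$ for all $i$.

The next lemma is the well-known Kac--Moody form of the criterion of
Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}.

\begin{lemma}\label{prv}
An element $z\in\calA\times\ZZ$ lies in $\Gamma$ if and only if there is a
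nonzero vector $v\in L(\mu)_{\kappa(z)}$ such that $e_i^{\lambda_i+1}v=0$ for
all $i\in I$.
\end{lemma}

\begin{proof}
By complete reducibility, $z\in\Gamma$ means that $L(\lambda)\otimes L(\mu)$ has
a nonzero $\n$-invariant vector of weight $\lambda+\kappa(z)$. Such a vector is
the same as a homogeneous $\n$-linear map, of this weight, from the restricted
dual of $L(\lambda)$ to $L(\mu)$. By \cite[Corollary 10.4]{Kac}, the restricted
dual is the $\n$-module generated by a vector of weight $-\lambda$, with the
sole relations that the $e_i^{\lambda_i+1}$ kill it.
\end{proof}

\begin{lemma}\label{strings}
Let $x\in\calA$ have positive levels.
\begin{enumerate}
\item There is an integer $d$ such that $(x,d)\in\Gamma$.
\item If $(x,d)\in\Gamma$, then $(x,d+j)\in\Gamma$ for all $j\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is due to Kac and Wakimoto, who deduce it from the
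asymptotics of the branching functions of tensor products \cite[\S2.7]{KW}.

The second is also classical \cite{KW,BK}. By the coset construction
\cite{GKO}, the direct sum over $d$ of the multiplicity spaces is a unitary
module over the Virasoro algebra, on which $L_0\geq0$ and $L_{-j}$ raises $d$ by
$j$. If $h^\vee$ is the dual Coxeter number, the central charge is
$$
c=\dim\bar\g\,\Bigl(\frac k{k+h^\vee}+\frac l{l+h^\vee}
-\frac{k+l}{k+l+h^\vee}\Bigr)>0 .
$$
Hence $\|L_{-j}v\|^2\geq c(j^3-j)\|v\|^2/12$, and $L_{-j}$ is injective for
$j\geq2$.
\end{proof}

We denote by $d(x)$ the least $d$ such that $(x,d)\in\Gamma$.

We now recall the description of the cone. For $i\in I$, choose an element
$\varpi_i$ of the Cartan subalgebra such that
$\langle\alpha_j,\varpi_i\rangle=\delta_{ij}$. Let $W^i$ be the set of minimal
coset representatives for the corresponding maximal parabolic subgroup. Let
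$\mathcal T$ be the set of $\tau=(i,u_1,u_2,u_3)$, with $u_1,u_2,u_3\in W^i$,
such that the Schubert class of $u_3$ has coefficient one in the Belkale--Kumar
deformed product of the classes of $u_1$ and $u_2$. This coefficient is then
also an ordinary Schubert structure constant, so that
\begin{equation}\label{bruhat}
u_1\leq u_3,\qquad u_2\leq u_3,\qquad\ell(u_3)=\ell(u_1)+\ell(u_2).
\end{equation}
We need no other property of $\mathcal T$.

\begin{theorem}[Ressayre {\cite[Theorem 1]{R}}]\label{cone}
Let $x=(\lambda,\mu,\nu)$ be a triple of nonnegative rational combinations of
the $\Lambda_i$, with $k,l>0$ and $\lev(\nu)=k+l$. Let $d$ be a rational number.
Some positive integer multiple of $(x,d)$ lies in $\Gamma$ if and only if
$$
\langle\nu-d\delta,u_3\varpi_i\rangle\leq
\langle\lambda,u_1\varpi_i\rangle+\langle\mu,u_2\varpi_i\rangle
$$
for all $(i,u_1,u_2,u_3)\in\mathcal T$.
\end{theorem}

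Since $\langle\delta,\varpi_i\rangle>0$, the inequality attached to $\tau$ can
be written $d\geq g_\tau(x)$, where $g_\tau$ is a rational linear form. Put
$$
d_\infty(x)=\sup_{\tau\in\mathcal T}g_\tau(x).
$$

\section{The main statements}

\begin{theorem}\label{main}
There is an integer $C$, depending only on $\g$, with the following property.
Let $z\in\calA\times\ZZ$ have positive levels, and suppose that $Nz\in\Gamma$
for some $N\geq1$. Then $z+j\ee\in\Gamma$ for every integer $j\geq C$.
\end{theorem}

Together with Theorem \ref{cone}, this gives
\begin{equation}\label{depth}
d_\infty(x)\leq d(x)\leq\lceil d_\infty(x)\rceil+C
\end{equation}
for every $x\in\calA$ with positive levels.

The second theorem is a substitute for finite generation. Define the \emph{size}
of an element $z\in\Gamma$ by
$$
s(z)=l+|\mu|^2-|\kappa(z)|^2 .
$$
By \eqref{norm} one has $s(z)\geq l$. Equality holds exactly for the familiar
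components whose highest weight has the form $\lambda+w\mu$. Trivial elements
have size zero. A bound on the size leaves finitely many choices for $\mu$, and
finitely many for the $W$-orbit of $\kappa(z)$.

\begin{theorem}\label{generation}
There is a constant $B$, depending only on $\g$, such that every $z\in\Gamma$
with $0<l\leq k$ can be written
$$
z=y_1+\dots+y_p+2m\ee,
$$
where $m\in\NN$ and the $y_a$ are elements of $\Gamma$ of size at most $B$.
\end{theorem}

The case $k\leq l$ is obtained by exchanging the two factors.

For $x\in\calA$ with positive levels, let $h(x)$ be the lowest eigenvalue of
$L_0$ on the Virasoro module considered in the proof of Lemma \ref{strings}.
This is the lowest conformal weight of the coset module indexed by $x$.

\begin{corollary}\label{weights}
There is a constant $C'$, depending only on $\g$, such that the following hold
for all $x\in\calA$ with positive levels.
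\begin{enumerate}
\item One has
$$
\Bigl|\,h(x)-\frac{|\bar\lambda|^2}{2k}-\frac{|\bar\mu|^2}{2l}
+\frac{|\bar\nu|^2}{2(k+l)}-d_\infty(x)\Bigr|\leq C'.
$$
\item If $l\leq k$, then
$$
\Bigl|\,d(x)-\frac{|\bar\nu-\bar\lambda|^2}{2l}\Bigr|\leq C'l .
$$
\end{enumerate}
\end{corollary}

The constant of Theorem \ref{main} cannot be chosen independently of $\g$.

\begin{proposition}\label{lower}
Any integer $C$ as in Theorem \ref{main} satisfies $C\geq2$. If
$\bar\g=\mathfrak{sp}_{2r}$ with $r$ even, it satisfies $C\geq r/2$.
\end{proposition}

\section{The distant inequalities}

For an integer $R\geq1$, let $\calK_R$ be the set of triples $(\lambda,\mu,\nu)$
of nonnegative real combinations of the $\Lambda_i$ such that
$$
\lev(\nu)=k+l,\qquad l\leq k\leq Rl .
$$
This is a rational polyhedral cone, and its nonzero points have positive levels.

The following lemma is a form of the local polyhedrality established in
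\cite{R}. We prove it in the uniform version that we need.

\begin{lemma}\label{finite}
For all but finitely many $\tau\in\mathcal T$, one has $g_\tau\leq0$ on
$\calK_R$.
\end{lemma}

\begin{proof}
For $o\in E$ put $\pi(o)=\Lambda_0+o-\frac12|o|^2\delta$. Then
$w\pi(o)=\pi(wo)$, where $W$ acts on $E$ as the affine reflection group with
walls $(\alpha,\cdot)=m$, for $\alpha\in\bar R_+$ and $m\in\ZZ$. Let $A$ be the
fundamental alcove.

Under the invariant form, $\varpi_i/\langle\delta,\varpi_i\rangle$ corresponds,
up to a multiple of $\delta$, to $\pi(o)$ for a vertex $o$ of $A$. This multiple
of $\delta$ does not affect the inequalities, because $\lev(\nu)=k+l$. Writing
$o_a=u_ao$ for $a=1,2,3$, we get
\begin{multline}\label{gtau}
g_\tau(x)=(\bar\nu,o_3)-(\bar\lambda,o_1)-(\bar\mu,o_2)\\
-\frac k2\bigl(|o_3|^2-|o_1|^2\bigr)-\frac l2\bigl(|o_3|^2-|o_2|^2\bigr).
\end{multline}

We first check that $u\leq v$ implies $uo\in\conv(\bar Wvo)$. It suffices to
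treat $u=sv<v$, where $s$ is the reflection in a wall $(\alpha,\cdot)=m$. This
wall separates $A$ from $vA$, so $m$ lies between $0$ and $(\alpha,vo)$. Hence
$uo$ lies on the segment joining $vo$ to $s_\alpha vo$, which proves the claim.
By \eqref{bruhat}, the points $o_1$ and $o_2$ lie in $\conv(\bar Wo_3)$. In
particular $|o_1|,|o_2|\leq|o_3|$.

Consider the $\bar W$-invariant norm
$$
\|p\|=\sum_{\alpha\in\bar R_+}|(\alpha,p)|
$$
on $E$. Counting the walls between $A$ and $wA$ shows that $\ell(w)-\|wo\|$ is
bounded. By \eqref{bruhat}, one of $u_1,u_2$ has length at most $\ell(u_3)/2$.
So if $\ell(u_3)$ is large enough, then $\|o_a\|\leq\frac23\|o_3\|$ for some
$a\in\{1,2\}$.

The set of pairs $(p,q)$ such that
$$
|q|=1,\qquad p\in\conv(\bar Wq),\qquad\|p\|\leq\tfrac23\|q\|
$$
is compact. On this set $|p|<1$, since the only unit vectors of
$\conv(\bar Wq)$ are the points of $\bar Wq$, and these have $\|p\|=\|q\|$.
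Hence $|p|^2\leq1-c_1$ on this set, for some $c_1>0$.

For $\ell(u_3)$ large and $x\in\calK_R$, formula \eqref{gtau} now gives
$$
g_\tau(x)\leq l\,\Bigl(2c_0(R+1)\,|o_3|-\frac{c_1}2\,|o_3|^2\Bigr).
$$
As $|o_3|$ tends to infinity with $\ell(u_3)$, the right side is nonpositive
once $\ell(u_3)$ is large enough. Only finitely many $\tau$ have $\ell(u_3)$
below a given bound.
\end{proof}

\section{Comparable levels}

Let $Z_R$ be the set of $(x,d)\in\calA\times\ZZ$ with $x\in\calK_R$ and
$x\neq0$.

\begin{lemma}\label{comparable}
For each $R$ there are positive integers $C_R,b_R$ and a finite set
$F_R\subset\Gamma\cap Z_R$ such that the following hold for all
$z=(x,d)\in Z_R$.
\begin{enumerate}
\item If $Nz\in\Gamma$ for some $N\geq1$, then $z+j\ee\in\Gamma$ for all
$j\geq C_R$.
\item If $d\geq b_Rl$, then $z\in\Gamma$.
\item If $z\in\Gamma$, then $z-2m\ee$ is a sum of elements of $F_R$ for some
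$m\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of real pairs $(x,d)$ such that $x\in\calK_R$,
$d\geq0$, and $d\geq g_\tau(x)$ for all $\tau$. By Lemma \ref{finite} it is a
rational polyhedral cone. It is therefore generated by $\ee$ and by finitely
many rational vectors $z_a=(x_a,d_a)$ with $x_a\neq0$, for $a=1,\dots,p$. By
Theorem \ref{cone} we may rescale these vectors so that $z_a\in\Gamma$.

Let $z\in Z_R\cap\mathcal C$. Write it as a nonnegative real combination of the
generators, and take the integer parts of the coefficients of the $z_a$. This
gives
\begin{equation}\label{gordan}
z=\sum_am_az_a+(x_0,d_0),\qquad m_a,d_0\in\NN .
\end{equation}
Here $x_0$ lies in $\sum_a[0,1]x_a$ and in the group generated by $\calA$. So it
belongs to a finite subset $X$ of $\calA\cap\calK_R$ which does not depend on
$z$.

Choose $C_R\geq2$ such that $C_R\geq d(x_0)+2$ for all nonzero $x_0\in X$. Under
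the hypothesis of (1), $z$ lies in $\mathcal C$. Let $j\geq C_R$. If
$x_0\neq0$, then $(x_0,d_0+j)\in\Gamma$ by Lemma \ref{strings}, hence
$z+j\ee\in\Gamma$. If $x_0=0$, then $\sum m_az_a$ is an element of $\Gamma$ with
positive levels, and Lemma \ref{strings}(2) applies to it. This proves (1).

By Lemma \ref{finite} there is a positive integer $b$ such that
$g_\tau(x)\leq bl$ for all $\tau$ and all $x\in\calK_R$. By Theorem \ref{cone},
assertion (1) applies to $(x,bl)$. Since $l\geq1$, this proves (2) with
$b_R=b+C_R$.

For (3), fix $x_0\in X$ and $\epsilon\in\{0,1\}$. Consider the set of
$(m_1,\dots,m_p,m)\in\NN^{p+1}$ such that
$$
\sum_am_az_a+(x_0,\epsilon)+2m\ee\in\Gamma\cap Z_R .
$$
By Dickson's lemma it has finitely many minimal elements for the product order.
Let $F_R$ consist of the $z_a$ and of the points of $\Gamma\cap Z_R$ given by
these minimal elements, for all $x_0$ and $\epsilon$. By \eqref{gordan}, every
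$z\in\Gamma\cap Z_R$ is given by a tuple in one of these sets. Comparing this
tuple with a minimal one below it proves (3).
\end{proof}

\section{The action of translations}

We reduce the general case to Lemma \ref{comparable}. It is convenient to argue
with sequences.

\begin{proposition}\label{transfer}
Let $(z_n)$ be a sequence in $\calA\times\ZZ$ whose levels satisfy $0<l\leq k$.
After passing to a subsequence, there are constants $R,B$ and elements
$z'_n\in Z_R$ with the following properties.
\begin{enumerate}
\item The elements $z_n$ and $z'_n$ have the same second weight $\mu$, and
$|\kappa(z_n)|^2=|\kappa(z'_n)|^2$.
\item For every $N\geq1$, if $Nz_n\in\Gamma$ then $Nz'_n\in\Gamma$.
\item For every $j\in\ZZ$, if $z'_n+j\ee\in\Gamma$, then there is $m\in\NN$ such
that $z_n+(j-2m)\ee$ is a sum of elements of $\Gamma$ of size at most $B$. In
particular $z_n+j\ee\in\Gamma$.
\end{enumerate}
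\end{proposition}

\begin{proof}
We omit the index $n$ and write $\lambda,\mu,\nu,k,l$ and $\kappa=\kappa(z_n)$.
All constants, including those implied by the symbol $O$, may depend on the
subsequence but not on $n$.

\smallskip\noindent\emph{Step 1. The translation.}
Pass to a subsequence along which each $\lambda_i/l$ and each $\kappa_i/l$ has a
limit in $[-\infty,+\infty]$. Let $I_+$ and $I_-$ be the sets of indices for
which $\kappa_i/l$ tends to $+\infty$ and to $-\infty$ respectively. Let $I_0$
be the set of the remaining indices, and let $J$ be the set of $i\in I_0$ for
which $\lambda_i/l$ is bounded.

Let $E_0\subset E$ be the subspace orthogonal to the $\bar\alpha_i$ for
$i\in I_0$. For these $i$ the numbers $(\bar\alpha_i,\bar\kappa/l)$ are bounded,
so $\bar\kappa/l$ stays at bounded distance from $E_0$. As $E_0$ is rational,
$E_0\cap\bar Q^\vee$ is cocompact in $E_0$. We may therefore choose
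$\xi=\xi_n\in E_0\cap\bar Q^\vee$ such that $\bar\kappa/l-\xi$ is bounded. Then
\begin{equation}\label{xi}
t_\xi\alpha_i=\alpha_i\quad(i\in I_0),\qquad
\langle\xi,\alpha_i^\vee\rangle\longrightarrow\pm\infty\quad(i\in I_\pm).
\end{equation}

Put $\kappa'=t_{-\xi}\kappa$. This weight lies in $\mu+Q$, so it has the form
$l\Lambda_0+\bar\kappa'-d'\delta$ with $d'\in\ZZ$. We have
$\bar\kappa'=\bar\kappa-l\xi=O(l)$. Hence $\kappa'_i=O(l)$ for all $i$. Moreover
$\kappa'_i=\kappa_i$ for $i\in I_0$.

\smallskip\noindent\emph{Step 2. The elements $z'_n$.}
For an integer $M\geq1$ put
$$
\lambda^M=\sum_{i\in J}\lambda_i\Lambda_i+Ml\sum_{i\notin J}\Lambda_i .
$$
For $i\in J$ we have $\lambda^M_i+\kappa'_i=\nu_i\geq0$. For $i\notin J$ we have
$\lambda^M_i+\kappa'_i\geq0$ as soon as $M\geq M_0$, for a suitable constant
$M_0\geq1$. For such $M$, the data $(\lambda^M,\mu,\kappa')$ define an element
$z^M$ of $\calA\times\ZZ$, whose last coordinate is $d'$.

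For fixed $M$ the level of $\lambda^M$ is $O(l)$. It is also at least $l$: this
is clear if $J\neq I$, and if $J=I$ then $\lambda^M=\lambda$. Hence
$z^M\in Z_{R(M)}$ for some integer $R(M)$ independent of $n$.

Put $b=b_{R(M_0)}$. If $d'<bl$, then $|\kappa'|^2\geq-2bl^2$. Since
$(\kappa',\alpha_i)=O(l)$ and $|\mu|^2\leq c_0^2l^2$, the identity
$$
|\kappa'+t\alpha_i|^2=|\kappa'|^2+2t(\kappa',\alpha_i)+t^2|\alpha_i|^2
$$
shows that there is an integer $M\geq M_0$, independent of $n$, such that
\begin{equation}\label{choice}
d'<bl\ \text{ and }\ t\geq Ml\quad\Longrightarrow\quad
|\kappa'+t\alpha_i|^2>|\mu|^2\ \text{ for all }i\in I.
\end{equation}
Fix such an $M$, and put $z'_n=z^M$ and $R=R(M)$. Assertion (1) is clear.

\smallskip\noindent\emph{Step 3. Proof of \textup{(2)}.}
Suppose first that $d'\geq bl$. Then $z^{M_0}\in\Gamma$ by Lemma
\ref{comparable}(2). As $z'_n-z^{M_0}$ is a trivial element, $z'_n$ and all its
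positive multiples lie in $\Gamma$.

Suppose now that $d'<bl$ and $Nz_n\in\Gamma$. Let $v\in L(N\mu)_{N\kappa}$ be a
vector given by Lemma \ref{prv}, and put $v'=\dot t_{-\xi}v$. This is a nonzero
vector of weight $N\kappa'$. For $i\in J$ it is killed by $e_i^{N\lambda_i+1}$,
by \eqref{xi}. For $i\notin J$, the vector $e_i^{NMl+1}v'$ has weight
$N(\kappa'+t\alpha_i)$ with $t=Ml+1/N$. By \eqref{choice} and \eqref{norm} this
is not a weight of $L(N\mu)$, so the vector vanishes. Lemma \ref{prv} gives
$Nz'_n\in\Gamma$.

\smallskip\noindent\emph{Step 4. Translating the generators back.}
Let $y\in F_R$, with first two weights $\lambda^y$ and $\mu^y$. Put
$\eta=t_\xi\kappa(y)$. This weight depends on $n$, but $|\eta|^2$ does not. The
level of $\mu^y$ is positive, so \eqref{xi} gives
$$
\eta_i=\kappa(y)_i\quad(i\in I_0),\qquad
\eta_i\longrightarrow\pm\infty\quad(i\in I_\pm).
$$
For $i\in I_\pm$ it follows that
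$$
|\eta\pm\alpha_i|^2=|\eta|^2+(1\pm\eta_i)|\alpha_i|^2\longrightarrow+\infty .
$$
The set $F_R$ is finite. After discarding finitely many $n$, we may therefore
assume that, for all $y\in F_R$ and all $i\in I_\pm$,
\begin{equation}\label{far}
\pm\eta_i>0,\qquad\eta\pm\alpha_i\text{ is not a weight of }L(\mu^y).
\end{equation}
We may also assume that $\lambda_i\geq Ml$ for all $i\in I_0\setminus J$.

Put
$$
\sigma^y=\sum_{i\in I_0}\lambda^y_i\Lambda_i-\sum_{i\in I_-}\eta_i\Lambda_i
\in P_+ .
$$
All the numbers $\sigma^y_i+\eta_i$ are nonnegative, so $(\sigma^y,\mu^y,\eta)$
defines an element $\tilde y$ of $\calA\times\ZZ$. We claim that
$\tilde y\in\Gamma$.

Let $v$ be a vector given by Lemma \ref{prv} for $y$, and put
$\tilde v=\dot t_\xi v$, a nonzero vector of weight $\eta$. We must check that
$e_i^{\sigma^y_i+1}\tilde v=0$ for all $i$. For $i\in I_0$ this follows from
\eqref{xi}. For $i\in I_+$ the vector in question has weight $\eta+\alpha_i$.
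For $i\in I_-$ it has weight $\eta+(1-\eta_i)\alpha_i$, which is the image of
$\eta-\alpha_i$ under the $i$-th simple reflection. In both cases it vanishes by
\eqref{far}. This proves the claim.

The elements $y$ and $\tilde y$ have the same size. Let $B$ be the largest size
of an element of $F_R$.

\smallskip\noindent\emph{Step 5. Proof of \textup{(3)}.}
Suppose that $z'_n+j\ee\in\Gamma$. By Lemma \ref{comparable}(3),
$$
z'_n+(j-2m)\ee=y_1+\dots+y_p,\qquad y_a\in F_R,\quad m\in\NN .
$$
The sum $\tilde y_1+\dots+\tilde y_p$ has second weight $\mu$, and
$$
\kappa(\tilde y_1+\dots+\tilde y_p)
=t_\xi\bigl(\kappa'-(j-2m)\delta\bigr)=\kappa-(j-2m)\delta .
$$
Its first weight $\sigma=\sum_a\sigma^{y_a}$ has coordinates
$$
\sigma_i=\begin{cases}
\lambda_i&\text{if }i\in J,\\
Ml&\text{if }i\in I_0\setminus J,\\
0&\text{if }i\in I_+,\\
-\kappa_i=\lambda_i-\nu_i&\text{if }i\in I_-.
\end{cases}
$$
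In all four cases $\sigma_i\leq\lambda_i$. Therefore
$$
z_n+(j-2m)\ee=\tilde y_1+\dots+\tilde y_p
+\bigl((\lambda-\sigma,0,\lambda-\sigma),0\bigr)
$$
is a sum of elements of $\Gamma$ of size at most $B$. This sum has positive
levels, so $z_n+j\ee\in\Gamma$ by Lemma \ref{strings}(2).
\end{proof}

\smallskip{\sc Remark.} The decomposition into elements of $F_R$ is what makes
the return possible. If $l$ grows faster than $\xi$, then
$\kappa\pm\alpha_i$ may well be a weight of $L(\mu)$ for $i\in I_\pm$. The
argument of Step 4 could not then be applied to $z'_n$ itself.

\section{End of the proofs}

By symmetry of the two factors, we may assume that $l\leq k$ in the proof of
Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no integer $C$ works. Then there are elements $z_n$ with
$0<l\leq k$, each having a positive multiple in $\Gamma$, and integers
$j_n\to+\infty$, such that $z_n+j_n\ee\notin\Gamma$. Apply Proposition
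\ref{transfer}. By its assertion (2), each $z'_n$ has a positive multiple in
$\Gamma$. By Lemma \ref{comparable}(1), $z'_n+j_n\ee\in\Gamma$ as soon as
$j_n\geq C_R$. Assertion (3) of the proposition then gives
$z_n+j_n\ee\in\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
Suppose that no constant $B$ works. For each $n$ choose $z_n\in\Gamma$, with
$0<l\leq k$, having no decomposition of the required form with sizes at most
$n$. Apply Proposition \ref{transfer}. By (2), $z'_n\in\Gamma$. By (3) with
$j=0$, the elements of the subsequence have decompositions with bounded sizes.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
Let $\bar\rho$ be the half-sum of the roots in $\bar R_+$. The coset
construction gives
$$
h(x)=h_\lambda+h_\mu-h_\nu+d(x),\qquad
h_\lambda=\frac{(\bar\lambda,\bar\lambda+2\bar\rho)}{2(k+h^\vee)},
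$$
with similar formulas for $h_\mu$ and $h_\nu$. Since $|\bar\lambda|\leq c_0k$,
the difference $h_\lambda-|\bar\lambda|^2/2k$ is bounded independently of
$\lambda$. The same holds for $\mu$ and $\nu$, so (1) follows from
\eqref{depth}.

For (2), put $z=(x,d(x))$. Then
$$
d(x)-\frac{|\bar\nu-\bar\lambda|^2}{2l}=-\frac{|\kappa(z)|^2}{2l}.
$$
By \eqref{norm} this is at least $-c_0^2l/2$. If the upper bound failed, there
would be a sequence $z_n=(x_n,d(x_n))$, with $0<l\leq k$, such that
$|\kappa(z_n)|^2/l^2\to-\infty$. Apply Proposition \ref{transfer}. By (1), the
last coordinate $d'$ of $z'_n$ is at least $-|\kappa(z_n)|^2/2l$, so
$d'/l\to+\infty$. By Lemma \ref{comparable}(2), $z'_n-\ee\in\Gamma$ for large
$n$. Then $z_n-\ee\in\Gamma$ by (3), which contradicts the definition of
$d(x_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Grade $L(\lambda)\otimes L(\mu)$ by the coefficient of $-\delta$. Its part of
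degree zero is the $\bar\g$-module $V(\bar\lambda)\otimes V(\bar\mu)$, and
$(x,0)\in\Gamma$ if and only if $V(\bar\nu)$ occurs in it. Its part of degree
$d$ is a quotient of a sum of modules of the form
$$
\bar\g^{\otimes j}\otimes V(\bar\lambda)\otimes V(\bar\mu),\qquad j\leq d .
$$

For $x=(\Lambda_0,\Lambda_0,2\Lambda_0)$ we have $(x,0)\in\Gamma$. The part of
degree one is $\bar\g\oplus\bar\g$, which has no invariant vector. So
$(x,1)\notin\Gamma$, and $C\geq2$.

Now let $\bar\g=\mathfrak{sp}_{2r}$ with $r$ even, and use the usual
coordinates. All the $\Lambda_i$ have level one, and
$\omega=\bar\Lambda_r=(1,\dots,1)$ lies in $\bar Q$. Thus
$x=(\Lambda_r,\Lambda_r,\Lambda_r+\Lambda_0)$ belongs to $\calA$. The
restriction of $V(\omega)$ to $\mathfrak{gl}_r$ has highest weights
$(1^a,(-1)^{r-a})$, for $0\leq a\leq r$. By the finite-dimensional form of Lemma
\ref{prv}, every highest weight of $V(\omega)\otimes V(\omega)$ therefore has
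the form $(2^a,0^{r-a})$. Both $0$ and $2\omega$ occur. Adding these two
components gives $V(2\omega)\subset V(2\omega)\otimes V(2\omega)$, so that
$(2x,0)\in\Gamma$.

Suppose that $(x,d)\in\Gamma$. By the description of the part of degree $d$, the
weight $\omega$ differs from some $(2^a,0^{r-a})$ by a sum of at most $d$ roots.
The sum of the absolute values of the coordinates is $r$ for this difference and
$2$ for a root. Hence $d\geq r/2$, and so $C\geq r/2$.
\end{proof}

\end{document}
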